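# The sharp waiting time for Gaussian heat kernel bounds on supercritical percolation clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barlow proved that the heat kernel on the supercritical percolation cluster in $\mathbb Z^d$ satisfies two-sided Gaussian bounds after a random time $S_x$ with a stretched exponential tail. We determine this tail. For all $d\ge2$ and $p_c<p<1$,
$$-\log\mathbb P(S_x>t)\asymp (t/\log t)^{\frac{d-1}{2d-1}}.$$
The waiting time for the local limit theorem has the same tail. For the Gaussian lower bound alone, the logarithm disappears.

## 1. Introduction

Consider bond percolation on $\mathbb Z^d$, $d\ge2$, with $p\in(p_c,1)$. Let $\mathcal C$ be the infinite cluster and $\mu(x)$ the number of open edges at $x$. Put $\theta=\mathbb P(0\in\mathcal C)$ and $\bar\mu=\mathbb E[\mu(0);0\in\mathcal C]$. Let $Y$ be the rate-one continuous time simple random walk on the open edges, and let $q_t(x,y)=P^x(Y_t=y)/\mu(y)$. For $\Lambda\ge1$ and $\varepsilon>0$, consider the bounds

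$$q_t(x,y)\le \Lambda\, t^{-d/2}e^{-|x-y|^2/(\Lambda t)}\qquad\text{for all }y\in\mathcal C\text{ with } |x-y|\le t,\tag{UB}$$

$$q_t(x,y)\ge \Lambda^{-1}t^{-d/2}e^{-\Lambda|x-y|^2/t}\qquad\text{for all }y\in\mathcal C\text{ with } |x-y|\le t,\tag{LB}$$

$$|q_t(x,y)-\bar q_t(x-y)|\le\varepsilon t^{-d/2}\qquad\text{for all }y\in\mathcal C.\tag{LL}$$

Here $|\cdot|$ is the Euclidean norm and $\bar q_t(z)=\bar\mu^{-1}(2\pi\sigma^2t)^{-d/2}e^{-|z|^2/(2\sigma^2t)}$, where the diffusivity $\sigma^2$ is specified in Section 2.

Let $S_x^+$, $S_x^-$ and $N_x$ be the suprema of the times $t\ge1$ at which (UB), (LB) and (LL), respectively, fail. Each is set to $0$ if there is no such time or if $x\notin\mathcal C$. Put $S_x=S_x^+\vee S_x^-$.

### Previous results

Mathieu and Remy [MR] proved an on-diagonal upper bound. Barlow [B, Theorem 1] proved the two-sided Gaussian bounds, for $|x-y|_1\le t$, after a random time with tail at most $C\exp(-ct^{\epsilon_d})$. His Lemma 2.24 gives
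$$\epsilon_d=\frac{d-1}{11(d+1)(d+2)},$$
which is $1/132$ in the plane.

Barlow and Hambly [BH] proved the local limit theorem. Sapozhnikov [Sa] extended these results to correlated models, and [ACSY] gives on-diagonal bounds for more general walks. Armstrong and Dario [AD] developed quantitative homogenization on $\mathcal C$; they point out that their method does not give the optimal tails of their random scales. Dario and Gu [DG] proved the local limit theorem for the variable speed walk with an almost optimal rate. It holds after a random time with tail $C\exp(-ct^s)$, for an unspecified $s>0$.

To my knowledge, the true tail exponent of $S_x$, $S_x^\pm$ or $N_x$ was not known in any dimension.

### New results

Put
$$\gamma=\frac{d-1}{2d-1}\in\Big[\frac13,\frac12\Big).$$
We write $f\asymp g$ if $f/g$ lies between two positive deterministic constants for all large values of the argument. These constants may depend on $d,p,\Lambda,\varepsilon$.

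**Theorem 1.** *There is $\Lambda_0=\Lambda_0(d,p)$ such that, for every $\Lambda\ge\Lambda_0$,*
$$-\log\mathbb P(S_0>t)\asymp-\log\mathbb P(S_0^+>t)\asymp\Big(\frac t{\log t}\Big)^\gamma,\qquad -\log\mathbb P(S_0^->t)\asymp t^\gamma .$$

**Theorem 2.** *For every $\varepsilon>0$, we have $-\log\mathbb P(N_0>t)\asymp(t/\log t)^\gamma$.*

**Corollary 3.** *For $\Lambda\ge\Lambda_0$ and $\varepsilon>0$, almost surely,*
$$\max_{|x|\le n}S_x\asymp\max_{|x|\le n}N_x\asymp(\log n)^{1/\gamma}\log\log n,\qquad \max_{|x|\le n}S_x^-\asymp(\log n)^{1/\gamma}.$$

For example, in the plane the Gaussian bounds hold from every starting point in a box of side $n$ after a time of order $(\log n)^3\log\log n$, and not earlier. Theorem 2 concerns a fixed accuracy $\varepsilon$; it does not improve the rate of convergence in [DG].

### Outline

The exponent comes from a pocket of side $m$ attached to the rest of $\mathcal C$ by a pipe of length $m^{d-1}$. This trap has probability $e^{-O(m^{d-1})}$. It holds the walk for a time of order volume times resistance, namely $T=m^{2d-1}$. It spoils (LB) up to times of order $T$, and (UB) up to times of order $T\log T$ (Section 8).

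The main work is to show that no obstruction is cheaper. Section 3 controls exit times at the scale $T$, outside an event of probability $Ce^{-cT^\gamma}$. This gives (UB) in Section 4. Section 5 shows that averaged homogenization fails only with much smaller probability. Section 6 combines these facts into pointwise estimates, without a Harnack inequality. Section 7 deduces (LB).

## 2. Notation and quoted results

Constants $c,C>0$ depend only on $d,p$ unless stated otherwise. $B(x,r)$ is the open Euclidean ball, and $d_\omega$ is the graph distance along open edges. We write $\tau_A$ for the exit time from $A$ and $P_t=e^{t\mathcal L}$ for the semigroup of $Y$. A superscript, as in $q^A_t$ or $P_t^A$, means killing at $\tau_A$. Set
$$\langle f,g\rangle=\sum_x f(x)g(x)\mu(x),\qquad \mathcal E(f,g)=\sum_{e\text{ open}}\nabla f(e)\nabla g(e)=-\langle \mathcal Lf,g\rangle,$$
and $\mathcal E(f)=\mathcal E(f,f)$. Note that $1\le\mu\le2d$ at non-isolated vertices.

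Let $\mathcal K_r\supset\mathcal C$ be the union of the clusters of diameter at least $r$. Whether $x\in\mathcal K_r$ depends only on edges within distance $r+1$ of $x$.

We use the following facts about supercritical percolation.

* **(P1)** $\mathbb P(0\in\mathcal K_r\setminus\mathcal C)\le Ce^{-cr}$ [G, Theorems 8.18 and 8.21].
* **(P2)** For a lattice cube $Q$ of side $r$, $\mathbb P(|\mathcal C\cap Q|<\theta|Q|/2)\le Ce^{-cr}$. This is a weak form of the surface order large deviation bounds of [DS] for $d=2$ and [Pi] for $d\ge3$.
* **(P3)** $\mathbb P(C|y|<d_\omega(0,y)<\infty)\le Ce^{-c|y|}$ [AP, Theorem 1.1].
* **(P4)** There is $\alpha>0$ such that, for $V\ge1$, the following holds with probability at least $1-C\exp(-cV^{1-1/d})$. Every finite connected $A\subset\mathcal C$ with $0\in A$ and $|A|\ge V$ has at least $\alpha|A|^{1-1/d}$ open boundary edges [Pe, Theorem 1.2].
* **(P5)** With positive probability, $0$ is joined to infinity within $\{z:z_1\ge0\}$ [G, Chapter 7].

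Let $\pi_t(x,y)$ be the transition probability of the variable speed walk, which crosses each open edge at rate one. Its semigroup $\Pi_t$ is symmetric with respect to counting measure, and its Dirichlet form is also $\mathcal E$.

* **(H1)** In every configuration, for $t\ge1$, both $q_t(x,y)$ and $\pi_t(x,y)$ are at most $C\exp(-c\min\{|x-y|^2/t,|x-y|\})$. See [Da] and [B, Lemma 1.1].
* **(H2)** There are $\bar\sigma>0$ and a random time $\mathcal T$, with $\mathbb P(\mathcal T\ge t)\le C\exp(-ct^c)$, such that
$$|\pi_t(0,y)-\theta^{-1}\bar\pi_t(y)|\le Ct^{-d/2-3/8}\qquad\text{if }0,y\in\mathcal C\text{ and } t\ge\mathcal T\vee|y|_1 .$$
Here $\bar\pi_t$ is the centred Gaussian density with covariance $\bar\sigma^2t\,\mathrm{Id}$. This is [DG, Theorem 1] with $\delta=1/8$.
* **(H3)** $\|\sup_{t>0}|P_tf|\|_{L^2(\mu)}\le C\|f\|_{L^2(\mu)}$. This is Stein's maximal theorem for symmetric Markov semigroups [St, Chapter III].

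We set $\sigma^2=\theta\bar\sigma^2/\bar\mu$.

Finally, call two sites $*$-adjacent if their $\ell^\infty$ distance is one.

* **(T)** Let $F\subset\mathbb Z^d$ be finite and $*$-connected. The sites that are $*$-adjacent to $F$ and lie in the infinite nearest-neighbour component of $\mathbb Z^d\setminus F$ form a nearest-neighbour connected set. This is due to Kesten; see [T].

## 3. Regular vertices

For $T\ge1$, put $V=\lceil T^{1-\gamma}\rceil$. Call $x\in\mathcal C$ **$T$-regular** if:

* **(R1)** every finite connected $A\subset\mathcal C$ with $x\in A$ and $|A|\ge V$ has at least $\alpha|A|^{1-1/d}$ open boundary edges;
* **(R2)** at least $V$ vertices $y$ satisfy $d_\omega(x,y)\le C_0T^\gamma$.

**Lemma 3.1.** *For a suitable $C_0$, $\mathbb P(0\in\mathcal C,\ 0\text{ is not }T\text{-regular})\le Ce^{-cT^\gamma}$.*

*Proof.* Since $(1-\gamma)(1-1/d)=\gamma$, the bound for (R1) is (P4).

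Since $1-\gamma\le d\gamma$, there is an integer $r$ with $T^\gamma\le r\le CT^\gamma$ and $\theta r^d/2\ge V$. Take a cube of side $r$ at distance $r$ from $0$. Apply (P2) to the cube and (P3) to each of its vertices. This gives the bound for (R2). ∎

The next lemma uses level sets of the Green function, as Delmotte and Rau [DR] did to bound exit times under anchored isoperimetry. Condition (R2) handles the level sets that are too small for (R1).

**Lemma 3.2.** *There is $C_1\ge1$ such that every $T$-regular vertex $x$ satisfies:*

*(a) $E^x\tau_A\le C(T+|A|^{2/d})$ for every finite $A\subset\mathcal C$;*

*(b) $E^x\tau_{B(x,r)}\ge cr^2$ for every $r\ge C_1\sqrt T$.*

*Proof.* We may assume $x\in A$. Let $g=\int_0^\infty q_t^A(x,\cdot)\,dt$. Then $E^x\tau_A=\sum g\mu$, and Dynkin's formula gives
$$\mathcal E(g,F)=F(x)-E^xF(Y_{\tau_A})\qquad\text{for all }F:\mathcal C\to\mathbb R.\tag{3.1}$$
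By the maximum principle, each nonempty set $\{g>h\}$ with $h\ge0$ is connected and contains $x$.

For $k\ge0$, let $v_k=2^kV$, and let $h_k$ be the $v_k$-th largest value of $g$ on $\mathcal C$, counted with multiplicity. Put $h_{-1}=g(x)$, and define
$$\delta_k=h_{k-1}-h_k,\qquad a_k=v_k\delta_k,\qquad f_k=\big((g\wedge h_{k-1})-h_k\big)_+ .$$
Then $g=\sum_{k\ge0}f_k$. Also $a_k=0$ if $k\ge1$ and $v_{k-1}>|A|$.

The function $f_k$ is a nondecreasing $1$-Lipschitz function of $g$. Its support lies in $A$ and has fewer than $v_k$ vertices. By (3.1) and Cauchy–Schwarz,
$$\mathcal E(f_k)\le\mathcal E(g,f_k)=\delta_k,\qquad \sum_{e\text{ open}}|\nabla f_k(e)|\le(2d\,a_k)^{1/2}.\tag{3.2}$$

By (R2), an open path of length at most $C_0T^\gamma$ joins $x$ to a zero of $f_0$. Hence $\delta_0^2\le C_0T^\gamma\mathcal E(f_0)$, so $\delta_0\le C_0T^\gamma$.

For $k\ge1$ and $h_k\le h<h_{k-1}$, the set $\{g>h\}$ has at least $v_{k-1}\ge V$ vertices. The co-area formula and (R1) give $\sum|\nabla f_k|\ge\alpha\delta_kv_{k-1}^{1-1/d}$. Comparing with (3.2), we obtain
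$$a_0\le CT,\qquad a_k\le Cv_k^{2/d}\quad(k\ge1).\tag{3.3}$$
Since $E^x\tau_A\le2d\sum_ka_k$, this proves (a).

For (b), take $A=\mathcal C\cap B(x,r)$ and $F=|\cdot-x|$ in (3.1). This gives
$$r\le\sum_{e\text{ open}}|\nabla g(e)|\le\sum_k(2d\,a_k)^{1/2}.$$
By (3.3), the terms with $k=0$ or $v_k\le(\eta r)^d$ sum to at most $C\sqrt T+C\eta r$. This is at most $r/2$ if $\eta$ is a small constant and $C_1$ is large. Since $|A|\le Cr^d$, the number of other nonzero terms is bounded. So $a_k\ge cr^2$ for some $k\ge1$, and $E^x\tau_A\ge v_{k-1}h_{k-1}\ge a_k/2$. ∎

The next three lemmas adapt, respectively, the chaining argument of Barlow and Bass [BB], the Faber–Krahn method of Grigor'yan [Gr], and the use of a maximal inequality by Basu, Hermon and Peres [BHP].

**Lemma 3.3.** *Let $x\in\mathcal C$, and suppose all vertices of $\mathcal C\cap B(x,r)$ are $T$-regular. Then for $\rho\ge\sqrt T$ and $s>0$,*
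$$P^x(\tau_{B(x,r)}\le s)\le C\exp(s/\rho^2-cr/\rho).$$

*Proof.* Put $b=C_1\rho$. Suppose $z\in\mathcal C$ and $B(z,b)\subset B(x,r)$, and let $\tau=\tau_{B(z,b)}$. By Lemma 3.2 and the Markov property,
$$c\rho^2\le E^z\tau\le u+C\rho^2P^z(\tau>u)\qquad(u>0).$$
Taking $u=c\rho^2/2$ shows that $E^ze^{-\tau/\rho^2}\le e^{-c'}$.

By time $\tau_{B(x,r)}$ the walk has made at least $\lfloor r/(b+1)\rfloor$ successive exits from such balls. Hence $E^x\exp(-\tau_{B(x,r)}/\rho^2)\le Ce^{-cr/\rho}$. Apply Markov's inequality. ∎

**Lemma 3.4.** *If all vertices of a finite set $O\subset\mathcal C$ are $T$-regular, then $q_s^O(x,y)\le Cs^{-d/2}+e^{-cs/T}$ for all $x,y\in O$ and $s>0$.*

*Proof.* For $A\subset O$, the principal Dirichlet eigenvalue of $-\mathcal L$ on $A$ satisfies
$$\lambda(A)^{-1}\le\max_{z\in A}E^z\tau_A\le C(T+|A|^{2/d}).$$
Let $u=q_s^O(x,\cdot)$, $I(s)=\langle u,u\rangle$ and $h=I/4$. We have $\sum u\mu\le1$, $|\{u>h\}|\le4/I$ and $u^2\le(u-h)_+^2+2hu$. Therefore
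$$I/2\le\|(u-h)_+\|_{L^2(\mu)}^2\le C(T+I^{-2/d})\,\mathcal E(u).$$
Since $I'=-2\mathcal E(u)$, the function $T\log(1/I)+\frac d2I^{-2/d}$ has derivative at least $c$. It is nonnegative at $s=0$, so one of its two terms is at least $cs/2$. Thus $I(s)\le Cs^{-d/2}+e^{-cs/T}$. The semigroup property and Cauchy–Schwarz finish the proof. ∎

**Lemma 3.5.** *If $x$ is $T$-regular, $A\subset\mathcal C$ is finite and $\delta,s>0$, then*
$$P^x(Y_s\in A)\le\delta+Cs^{-1}\big(T+(|A|/\delta^2)^{2/d}\big).$$

*Proof.* Let $A^*=\{z\in\mathcal C:\sup_{u\ge0}P^z(Y_u\in A)>\delta\}$. By (H3), $|A^*|\le C|A|/\delta^2$. By the strong Markov property, $P^x(Y_s\in A)\le\delta+P^x(\tau_{A^*}>s)$. Apply Lemma 3.2(a) and Markov's inequality. ∎

Let $G(t,T)$ be the event that every vertex of $\mathcal C\cap B(0,t^2)$ is $T$-regular. By Lemma 3.1,
$$\mathbb P(G(t,T)^c)\le Ct^{2d}e^{-cT^\gamma}.\tag{3.4}$$

## 4. The Gaussian upper bound

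**Proposition 4.1.** *There are $\kappa_0>0$ and $\Lambda_1$ such that, for large $t$, the following hold on $G(t,\kappa_0t/\log t)$. First,*
$$q_u(x,y)\le Ct^{-d/2}\qquad\text{for }x,y\in\mathcal C,\ |x|\le t,\ t/2\le u\le t.\tag{4.1}$$
*Second, if $0\in\mathcal C$, then (UB) holds at time $t$ with $x=0$ and $\Lambda=\Lambda_1$.*

*Proof.* Put $T=\kappa_0t/\log t$. A walk started from $|x|\le t$ needs at least $t^2/2$ jumps to leave $B(0,t^2)$. It does so by time $t$ with probability at most $e^{-t}$. Thus Lemma 3.4 gives
$$q_u(x,y)\le Ct^{-d/2}+t^{-c/\kappa_0}+e^{-t}.$$
This proves (4.1) for small $\kappa_0$.

Now let $0<D=|y|\le t$. If $D^2\ge Kt\log t$ for a large constant $K$, then (H1) gives the required bound.

Otherwise, write $q_t(0,y)=\sum_zq_{t/2}(0,z)q_{t/2}(y,z)\mu(z)$. Every $z$ is at distance at least $D/2$ from $0$ or from $y$. So by (4.1),
$$q_t(0,y)\le Ct^{-d/2}\big[P^0(\tau_{B(0,D/2)}\le t)+P^y(\tau_{B(y,D/2)}\le t)\big].$$
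Take $\rho=at/D$, with $a$ a large constant. Then $\rho^2\ge a^2t/(K\log t)\ge T$. By Lemma 3.3, the bracket is at most
$$C\exp\big((a^{-2}-ca^{-1})D^2/t\big)\le Ce^{-c'D^2/t}.\qquad∎$$

## 5. Averaged homogenization with very high probability

**Proposition 5.1.** *Fix $0<\beta<d-1$, $K\ge1$ and $\varepsilon>0$. For all large $R$, with probability at least $1-e^{-R^\beta}$,*
$$\Big|\sum_{a,b}f(a)g(b)\big(q_{R^2}(a,b)-\bar q_{R^2}(a-b)\big)\mu(a)\mu(b)\Big|\le\varepsilon R^d\tag{5.1}$$
*simultaneously for all $f,g:\mathcal C\cap B(0,KR)\to[0,1]$.*

We apply (H2) only at a small scale $\ell$. By independence, it fails at $o(R^{d-1})$ sites, and we show that so few defects do not affect the limit. The argument is a form of Mosco convergence [Mo], with a compactness step in the spirit of [BBM].

### Step 1. There are few defects

Set
$$\ell=R^{(d-1-\beta)/(8d)},\qquad s=\ell^2,\qquad m=\lfloor\sqrt\ell\rfloor,\qquad\mathcal K=\mathcal K_\ell .$$
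For $z\in\mathbb R^d$, let $Q(z)=\mathcal K\cap(z+[0,m)^d)$. Call $z\in\mathbb Z^d$ *fine* if:

* **(F1)** $|Q(z)|/m^d$ and $\mu(Q(z))/m^d$ are within $1/\log\ell$ of $\theta$ and $\bar\mu$, respectively;
* **(F2)** either $z\notin\mathcal K$, or $\big|\pi_s^{B(z,s^2)}(z,y)-\theta^{-1}\bar\pi_s(y-z)\big|\le\ell^{-d-1/2}$ for all $y\in\mathcal K\cap B(z,\ell^{3/2})$.

The killing in (F2) changes $\pi_s$ by at most $e^{-s}$. So by (H2) and (P1), condition (F2) fails with probability at most $\exp(-\ell^c)$.

The same is true of (F1). Indeed, by (P1) we may replace $\mathcal K$ in the cube by $\mathcal K_{\sqrt m}$. The summands $\mathbf 1_{\mathcal K_{\sqrt m}}(x)$ and $\mu(x)\mathbf 1_{\mathcal K_{\sqrt m}}(x)$ have means within $Ce^{-c\sqrt m}$ of $\theta$ and $\bar\mu$. They are independent along cosets of a sublattice of spacing $O(\sqrt m)$, and Hoeffding's inequality applies on each coset.

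Whether $z$ is fine depends only on edges within distance $2s^2$ of $z$. Split $\mathbb Z^d$ into $C\ell^{4d}$ classes, within each of which these events are independent. The probability that some class has $b=\lceil R^\beta\rceil$ non-fine sites in $B(0,R^2)$ is at most
$$C\ell^{4d}\big(CR^{2d}e^{-\ell^c}\big)^b\le e^{-R^\beta}.$$
Outside this event,
$$B(0,R^2)\text{ contains at most }\ell^{5d}R^\beta\text{ non-fine sites.}\tag{5.2}$$

It now suffices to prove a deterministic statement: for large $R$, (5.2) implies (5.1) for all $f,g:\mathcal K\cap B(0,KR)\to[0,1]$. Both walks are defined on $\mathcal K$, since it is a union of clusters.

Fix any sequence $R\to\infty$ and any configurations $\omega_R$ satisfying (5.2). Let $Z\subset\mathbb R^d$ be the $s$-neighbourhood of the non-fine sites in $B(0,R^2)$. Its volume and its number of lattice points are at most
$$C\ell^{7d}R^\beta=o(R^{d-1}).\tag{5.3}$$

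Identify a function $\phi$ on $\mathbb R^d$ with the function $x\mapsto\phi(x/R)$ on $\mathcal K$. Define
$$\mu_R=R^{-d}\sum_{x\in\mathcal K}\mu(x)\delta_{x/R},\qquad \mathcal E_R=R^{2-d}\mathcal E,\qquad\bar{\mathcal E}(u)=\frac{\theta\bar\sigma^2}2\int|\nabla u|^2dx .$$
By (F1) and (5.3), we have the vague limits $\mu_R\to\bar\mu\,dx$ and $R^{-d}\sum_{x\in\mathcal K}\delta_{x/R}\to\theta\,dx$. Subscripts $R$ and $*$ will denote norms and inner products in $L^2(\mu_R)$ and $L^2(\bar\mu\,dx)$.

Say that $u_R\to u$ *strongly* if there are $\phi_j\in C_c^\infty$ with
$$\|\phi_j-u\|_*\to0\qquad\text{and}\qquad\lim_j\limsup_R\|u_R-\phi_j\|_R=0.$$
Say that $u_R\to u$ *locally* if the same holds with the second norm restricted to an arbitrary fixed ball. Both notions are linear, and local convergence implies $\liminf\|u_R\|_R\ge\|u\|_*$.

### Step 2. Compactness and a lower bound on the energy

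**Lemma 5.2.** *Suppose that $\|u_R\|_\infty+\|u_R\|_R+\mathcal E_R(u_R)$ is bounded. Then along a subsequence $u_R\to u$ locally, where $u\in H^1(\mathbb R^d)$ and $\bar{\mathcal E}(u)\le\liminf\mathcal E_R(u_R)$.*

*Proof.* Let $U(z)$ and $\operatorname{Var}(z)$ be the mean and variance of $u_R$ under the uniform measure on $Q(z)$. Set both to $0$ if $Q(z)$ is empty.

Fix $L\ge1$ and put $\Omega=B(0,LR)\setminus Z$. For $z\in\Omega$ and $|h|\le L\ell$, let $\Delta(z,h)$ be the average of $(u_R(x)-u_R(y))^2$ over $x\in Q(z)$ and $y\in Q(z+h)$. Then
$$\Delta(z,h)\ge(U(z+h)-U(z))^2+\operatorname{Var}(z).$$
Both sets have $(\theta+o(1))m^d$ points. For such $x,y$, (F2) gives $\pi_s(x,y)=(\theta^{-1}+o(1))\bar\pi_s(h)$, uniformly. A given pair $(x,y)$ is counted for a set of $(z,h)$ of measure at most $m^{2d}$. Hence
$$\begin{aligned}\int_\Omega\int_{|h|\le L\ell}\Delta(z,h)\bar\pi_s(h)\,dh\,dz&\le\frac{1+o(1)}\theta\sum_{x,y}\pi_s(x,y)(u_R(x)-u_R(y))^2\\&\le\frac{2+o(1)}\theta\,s\,\mathcal E(u_R).\end{aligned}\tag{5.4}$$
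The last step uses the spectral theorem and $1-e^{-s\lambda}\le s\lambda$.

Put $\varrho=\ell/R$, $W(\zeta)=U(R\zeta)$ and $D(\zeta,\xi)=(W(\zeta+\varrho\xi)-W(\zeta))/\varrho$. Then (5.4) gives
$$\int_{\Omega/R}\int_{|\xi|\le L}D^2\,\bar\pi_1(\xi)\,d\xi\,d\zeta\le\frac{2+o(1)}\theta\mathcal E_R(u_R),\qquad R^{-d}\int_\Omega\operatorname{Var}(z)\,dz\to0.\tag{5.5}$$
Since $D=O(R)$, (5.3) gives
$$\int_{Z/R}\int_{|\xi|\le L}|D|\,d\xi\,d\zeta\to0.\tag{5.6}$$
As $L$ is arbitrary, $D$ is bounded in $L^1_{\rm loc}(\mathbb R^{2d})$.

Take $\psi\in C_c^\infty(B(0,1))$ with integral one, and let $\widetilde W(\zeta)=\int W(\zeta+\varrho\xi)\psi(\xi)\,d\xi$. Then
$$\widetilde W-W=\varrho\int D\,\psi\,d\xi,\qquad\nabla\widetilde W=-\int D\,\nabla\psi\,d\xi .$$
So $\widetilde W-W\to0$ in $L^1_{\rm loc}$, and $\widetilde W$ and its gradient are bounded in $L^1_{\rm loc}$. By Rellich's theorem, a subsequence of $W$ converges in $L^1_{\rm loc}$ to some $u$. It also converges in $L^2_{\rm loc}$, since $W$ is uniformly bounded. Jensen's inequality and (F1) give $\int_{B(0,L)}W^2\le C\|u_R\|_R^2+o(1)$, so $u\in L^2$.

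For $\phi\in C_c^\infty$, averaging over cubes gives
$$\int_{B(0,L-1)}|u_R-\phi|^2d\mu_R\le CR^{-d}\int_\Omega\operatorname{Var}(z)\,dz+C\int_{B(0,L)}|W-\phi|^2d\zeta+o(1).$$
The right side has limit at most $C\|u-\phi\|_*^2$. Thus $u_R\to u$ locally.

Finally, $D\to\xi\cdot\nabla u(\zeta)$ in the sense of distributions. By (5.6), so does $D\mathbf 1_{\Omega/R}(\zeta)$ on $B(0,L)\times B(0,L)$. Weak lower semicontinuity and (5.5) yield
$$\int_{B(0,L)}\int_{|\xi|\le L}(\xi\cdot\nabla u)^2\,\bar\pi_1(\xi)\,d\xi\,d\zeta\le\frac2\theta\liminf\mathcal E_R(u_R).$$
Let $L\to\infty$. ∎

### Step 3. An upper bound on the energy

**Lemma 5.3.** *For each $\phi\in C_c^\infty$ there are $v_R$ with $\|v_R-\phi\|_R\to0$ and $\limsup\mathcal E_R(v_R)\le\bar{\mathcal E}(\phi)$.*

*Proof.* Let $v_R=\Pi_{s/2}\phi$, and set
$$\Sigma=\frac12\sum_{x,y\in\mathcal K}\pi_s(x,y)\big(\phi(x/R)-\phi(y/R)\big)^2.$$
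Both $s\lambda e^{-s\lambda}$ and $(1-e^{-s\lambda/2})^2$ are at most $1-e^{-s\lambda}$. By the spectral theorem, $\mathcal E(v_R)\le\Sigma/s$ and $\|v_R-\phi\|_R^2\le2dR^{-d}\Sigma$. Since $s=o(R^2)$, it suffices to show
$$\Sigma=sR^{d-2}\big(\bar{\mathcal E}(\phi)+o(1)\big).\tag{5.7}$$

Only pairs with at least one point in $R\operatorname{supp}\phi$ contribute. By (H1), those with $|x-y|>\ell\log\ell$ contribute $o(R^{d-2})$. For the others, $x/R$ lies in a fixed ball. By (5.3), those with $x\in Z$ contribute $o(R^{d-1})(\ell\log\ell/R)^2=o(sR^{d-2})$.

For each remaining $x$, apply (F2), and then apply (F1) on a tiling by cubes of side $m$. This gives, uniformly in $x$ and in bounded $\xi$,
$$\sum_{y\in\mathcal K,\ |y-x|\le\ell\log\ell}\pi_s(x,y)\,(\xi\cdot(y-x))^2=s\big(\bar\sigma^2|\xi|^2+o(1)\big).$$
Here the error from (F2) is $O(\ell^{-d-1/2}(\ell\log\ell)^{d+2})$, and the error from freezing the Gaussian integrand on each cube is $O(m\ell(\log\ell)^d)$. Both are $o(s)$.

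Take $\xi=\nabla\phi(x/R)$. The Taylor error in $(\phi(x/R)-\phi(y/R))^2$ is $O((\ell\log\ell/R)^3)=o(s/R^2)$. Summing over $x$ proves (5.7). ∎

### Step 4. Resolvents and semigroups

Let $G_R=(1-R^2\mathcal L)^{-1}$ and $\bar G=(1-\frac{\sigma^2}2\Delta)^{-1}$, where $\Delta$ now denotes the Laplacian. We claim that if $f_R\to f$ strongly and $\|f_R\|_\infty$ is bounded, then $u_R=G_Rf_R\to\bar Gf$ strongly.

The function $u_R$ minimizes $J_R(v)=\mathcal E_R(v)+\|v-f_R\|_R^2$, and
$$\|v-u_R\|_R^2\le J_R(v)-J_R(u_R).$$
Since $\theta\bar\sigma^2=\bar\mu\sigma^2$, the function $\bar Gf$ minimizes $\bar J(v)=\bar{\mathcal E}(v)+\|v-f\|_*^2$.

We have $\|u_R\|_\infty\le\|f_R\|_\infty$ and $J_R(u_R)\le J_R(0)$. So Lemma 5.2 applies to every subsequence of $(u_R)$, and gives $\liminf J_R(u_R)\ge\min\bar J$. Taking $v=v_R$ from Lemma 5.3, we get
$$\limsup_R\|\phi-u_R\|_R^2\le\bar J(\phi)-\min\bar J\qquad(\phi\in C_c^\infty).$$
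Letting $\phi\to\bar Gf$ in $H^1$ proves the claim.

By iteration, $\Phi(G_R)\phi\to\Phi(\bar G)\phi$ strongly for every polynomial $\Phi$ and every $\phi\in C_c^\infty$. By uniform approximation, this extends to continuous $\Phi$ on $[0,1]$. The choice $\Phi(\lambda)=e^{1-1/\lambda}$ gives
$$P_{R^2}\phi\to\bar P\phi\ \text{ strongly},\qquad\text{where }\bar P=e^{\sigma^2\Delta/2}.\tag{5.8}$$

Now suppose the deterministic statement of Step 1 is false. Then we can choose the sequence $\omega_R$ together with functions $f_R,g_R$ that violate (5.1). Pass to a subsequence on which $f_R\mu_R\to f\bar\mu\,dx$ and $g_R\mu_R\to g\bar\mu\,dx$ weakly. By definition, if $w_R\to w$ locally, then $\langle f_R,w_R\rangle_R\to\langle f,w\rangle_*$, and likewise for $g_R$.

The functions $u_R=P_{R^2}g_R$ satisfy $0\le u_R\le1$ and $\|u_R\|_R^2+\mathcal E_R(u_R)\le2\|g_R\|_R^2$. By Lemma 5.2, along a further subsequence, $u_R\to u$ locally. By symmetry and (5.8),
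$$\langle u,\phi\rangle_*=\lim\langle g_R,P_{R^2}\phi\rangle_R=\langle g,\bar P\phi\rangle_*\qquad(\phi\in C_c^\infty),$$
so $u=\bar Pg$. Hence
$$R^{-d}\sum_{a,b}f_R(a)g_R(b)q_{R^2}(a,b)\mu(a)\mu(b)\longrightarrow\bar\mu^2\iint f(a)g(b)\bar q_1(a-b)\,da\,db .$$
By weak convergence, the sum with $\bar q_{R^2}(a-b)$ in place of $q_{R^2}(a,b)$ has the same limit. This contradiction proves Proposition 5.1. ∎

## 6. Pointwise estimates

**Proposition 6.1.** *Fix $K\ge1$ and $\varepsilon>0$. There are $\kappa>0$, $M<\infty$ and events $H_t$ such that, for large $t$, we have $\mathbb P(H_t^c)\le e^{-t^\gamma}$ and the following hold for all $x,y\in\mathcal C\cap B(0,K\sqrt t)$.*

*(a) On $H_t\cap G(t,T)$, for any $1\le T\le\kappa t$,*
$$q_t^{B(0,M\sqrt t)}(x,y)\ge\bar q_t(x-y)-\varepsilon t^{-d/2}.$$

*(b) On $H_t\cap G(t,\kappa_0t/\log t)$,*
$$|q_t(x,y)-\bar q_t(x-y)|\le\varepsilon t^{-d/2}.$$

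*Proof.* We choose a small $\delta<1/4$, then a large $h$ and a small $\kappa\le\delta$, and finally a large $M$. The constants $c,C$ do not depend on these choices. Put $s=\delta t$ and $R^2=t-2s$, and work on $G(t,T)$ with $T\le\kappa t$. Define
$$f_x(a)=q_s^{B(x,\delta^{1/4}\sqrt t)}(x,a)\,\mathbf 1\{q_s(x,a)\le ht^{-d/2}\},$$
and define $f_y$ in the same way.

By Lemma 3.3 with $\rho=\sqrt s$, the killing removes mass at most $C\exp(-c\delta^{-1/4})\le\delta$. The set $\{q_s(x,\cdot)>ht^{-d/2}\}$ has at most $t^{d/2}/h$ vertices. By Lemma 3.5, the truncation removes mass at most
$$\delta+C\delta^{-1}\big(\kappa+(h\delta^2)^{-2/d}\big)\le2\delta.$$
Thus
$$1-3\delta\le\sum_a f_x(a)\mu(a)\le1.\tag{6.1}$$

Fix $\beta\in(2\gamma,1)$. Let $H_t$ be the event of Proposition 5.1, with $4K$ and $\delta/h^2$ in place of $K$ and $\varepsilon$. Then $\mathbb P(H_t^c)\le e^{-t^\gamma}$ for large $t$.

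On $H_t$, apply (5.1) to $t^{d/2}f_x/h$ and $t^{d/2}f_y/h$. On their supports,
$$|\bar q_{R^2}(a-b)-\bar q_t(x-y)|\le C\delta^{1/4}t^{-d/2}.$$
Together with (6.1), this gives
$$|\langle f_x,P_{R^2}f_y\rangle-\bar q_t(x-y)|\le C\delta^{1/4}t^{-d/2}.\tag{6.2}$$

For (a), let $B=B(0,M\sqrt t)$. By the semigroup property,
$$q_t^B(x,y)\ge\langle f_x,P^B_{R^2}f_y\rangle\ge\langle f_x,P_{R^2}f_y\rangle-ht^{-d/2}\max_{a\in\operatorname{supp}f_x}P^a(\tau_B\le t).$$
By Lemma 3.3 with $\rho=\sqrt t$, the maximum is at most $Ce^{-c(M-K-1)}\le\delta/h$. So (a) follows from (6.2).

For (b), note that $\kappa_0t/\log t\le\kappa t$ for large $t$, so (6.1) and (6.2) hold. We have
$$q_t(x,y)-\langle f_x,P_{R^2}f_y\rangle=\langle q_s(x,\cdot)-f_x,\ q_{t-s}(y,\cdot)\rangle+\langle P_{R^2}f_x,\ q_s(y,\cdot)-f_y\rangle .$$
Since $P_{R^2}f_x\le q_{t-s}(x,\cdot)$, (4.1) and (6.1) show that the right side lies in $[0,C\delta t^{-d/2}]$. Now (b) follows from (6.2). ∎

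Taking $\varepsilon$ small and $T=\kappa t$ in (a), and using (3.4), gives the following.

**Corollary 6.2.** *For each $K\ge1$ there are $M,c_K>0$ such that, for large $t$, with probability at least $1-e^{-c_Kt^\gamma}$,*
$$q_t^{B(0,M\sqrt t)}(x,y)\ge c_Kt^{-d/2}\qquad\text{for all }x,y\in\mathcal C\cap B(0,K\sqrt t).$$

## 7. The Gaussian lower bound

As in [B], we chain along good boxes, making detours around bad ones as in [AP]. We must keep the probability bound $e^{-ct^\gamma}$ even though the boxes can be much smaller than $\sqrt t$.

**Proposition 7.1.** *For large $t$, with probability at least $1-e^{-ct^\gamma}$, the following holds: if $0,y\in\mathcal C$ and $|y|\le2t$, then $q_t(0,y)\ge ct^{-d/2}e^{-C|y|^2/t}$.*

*Proof.* A union bound over polynomially many events only changes $c$. So we may fix $y$. Put
$$D=|y|,\qquad K=1000d,\qquad C_2=2d\,3^{d+1}.$$
If $D<K\sqrt t$, use Corollary 6.2. Assume from now on that $D\ge K\sqrt t$. Set $r=\lfloor t/(2C_2D)\rfloor$, and let $r_0$ be a large constant.

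**The case $r<r_0$.** Here $D\ge ct$. By (P3), outside an event of probability $Ce^{-ct}$, if $0,y\in\mathcal C$ then they are joined by an open path of length $n\le Ct$. Following this path gives
$$q_t(0,y)\ge e^{-t}\frac{t^n}{n!}(2d)^{-n-1}\ge e^{-Ct}\ge e^{-C'D^2/t}.$$

**Good sites.** Now let $r\ge r_0$. For $i\in\mathbb Z^d$, put $Q_i=ri+[0,r)^d$ and $W_i=\mathcal K_r\cap Q_i$. Let $M$ and $c_0$ be the constants of Corollary 6.2 with $3d$ in place of $K$. Call $i$ *good* if $|W_i|\ge\theta r^d/2$ and
$$q_{r^2}^{B(ri,Mr)}(a,b)\ge c_0r^{-d}\qquad\text{whenever }a\in W_i,\ b\in W_{i'},\ |i-i'|=1 .$$
Otherwise call $i$ *bad*.

By Corollary 6.2, (P1) and (P2), a site is bad with probability at most $e^{-cr^{2\gamma}}$. The range of dependence between sites is bounded independently of $r$. So for every finite $F\subset\mathbb Z^d$,
$$\mathbb P(\text{all sites of }F\text{ are bad})\le e^{-cr^{2\gamma}|F|}.\tag{7.1}$$

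Let $\Gamma=(\Gamma_0,\dots,\Gamma_k)$ be an $\ell^1$-geodesic from $0$ to the index of the cube containing $y$. Put $m=\lfloor\sqrt t/r\rfloor$. Then $m\ge K$ and $10m\le k\le2dD/r$. A *segment* is a set of $m$ consecutive sites of $\Gamma$.

We claim that, with probability at least $1-e^{-ct^\gamma}$,
$$\text{the bad $*$-clusters meeting any one segment have fewer than }\tfrac{m}{10d}\text{ sites in total.}\tag{7.2}$$
If this fails for a segment $I$, there is a set $F$ of $\lceil m/(10d)\rceil$ bad sites such that $I\cup F$ is $*$-connected. By the usual count of lattice animals, there are at most $C^m$ candidates for $F$. For large $r_0$, (7.1) therefore bounds the probability by $e^{-cmr^{2\gamma}}$. Since $2\gamma<1$,
$$mr^{2\gamma}\ge(mr)^{2\gamma}\ge ct^\gamma .$$
A union bound over segments proves the claim.

**A path of good sites.** Assume (7.2). Let $\mathcal F$ be the family of bad $*$-clusters meeting $\Gamma$. Their total size is at most $k$. Call a site *exterior* if, for every $F\in\mathcal F$, it lies in the infinite nearest-neighbour component of $\mathbb Z^d\setminus F$. Exterior sites of $\Gamma$ are good.

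The smallest box containing $F\in\mathcal F$ has $\ell^1$-diameter less than $d|F|<m/10$, so it contains at most $d|F|$ sites of $\Gamma$. If this box meets the middle third of the first segment, then $F$ meets the first segment. By (7.2), these boxes cover fewer than $m/10$ sites of that middle third. A site outside all the boxes is exterior. Hence the first segment contains an exterior site, and likewise so does the last segment.

Follow $\Gamma$ between these two sites. Suppose we are at an exterior site $\Gamma_l$. If $\Gamma_{l+1}$ is good, it is also exterior, and we move there.

Otherwise $\Gamma_{l+1}\in F$ for some $F\in\mathcal F$. Let $\Gamma_{l'}$ be the site following the last visit to $F$ before our endpoint. It is joined to the endpoint off $F$, so it lies in the infinite component of $\mathbb Z^d\setminus F$. By (T), we can move from $\Gamma_l$ to $\Gamma_{l'}$ through sites outside $F$ that are $*$-adjacent to $F$. All such sites are good. Moreover, $F$ together with its $*$-neighbours is nearest-neighbour connected, contains $\Gamma_l$ and $\Gamma_{l'}$, and misses every other member of $\mathcal F$. So $\Gamma_{l'}$ is exterior, and we continue from there.

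After erasing loops, we have a nearest-neighbour path $i_0,\dots,i_j$ of good sites from the first segment to the last, with
$$j\le3^{d+1}k\le C_2D/r,\qquad\text{and hence}\qquad jr^2\le t/2 .$$

**Chaining.** The sets $W_{i_0},\dots,W_{i_j}$ all lie in one cluster. Also $W_{i_0}\subset B(0,3d\sqrt t)$ and $W_{i_j}\subset B(y,3d\sqrt t)$, so this cluster has diameter at least $\sqrt t$. By (P1), outside an event of probability $Ct^{d/2}e^{-c\sqrt t}$, it is $\mathcal C$.

Put $u=(t-jr^2)/2\in[t/4,t/2]$. There are at most $t$ possible values of $u$. Apply Corollary 6.2 at each of these times, around $0$ and around $y$. Outside an event of probability $e^{-ct^\gamma}$, if $0,y\in\mathcal C$, we get
$$q_u(0,\cdot)\ge ct^{-d/2}\text{ on }W_{i_0},\qquad q_u(\cdot,y)\ge ct^{-d/2}\text{ on }W_{i_j}.$$
By the Chapman–Kolmogorov equations,
$$q_t(0,y)\ge ct^{-d}(\theta r^d/2)^{j+1}(c_0r^{-d})^j\ge ct^{-d/2}(r/\sqrt t)^de^{-Cj}.$$
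Since $r\ge t/(4C_2D)$, we have $j\le CD^2/t$ and $(r/\sqrt t)^d\ge ce^{-CD^2/t}$. ∎

## 8. Traps

Pete [Pe] used a box attached by a single edge to show that (P4) is sharp. We add the longest pipe that keeps the cost of the same order.

**Proposition 8.1.** *For large $t$,*
$$\mathbb P\big(0\in\mathcal C,\ q_t(0,0)\ge t^{-d/2+1/4}\big)\ge e^{-C(t/\log t)^\gamma}.\tag{8.1}$$
*For each $\eta>0$ there is $C_\eta$ such that, for large $t$,*
$$\mathbb P\big(0\in\mathcal C,\ \exists y\in\mathcal C\cap B(0,\sqrt t):\ q_t(0,y)\le\eta t^{-d/2}\big)\ge e^{-C_\eta t^\gamma}.\tag{8.2}$$

*Proof.* Let $m$ be a large integer with $m^{2d-1}=O(t)$. Put $L=m^{d-1}$, so that $L=o(\sqrt t)$. Define
$$Q=\{0,\dots,m\}^d,\qquad w_j=(m+j,0,\dots,0),$$
$$W=Q\cup\{w_1,\dots,w_{L-1}\},\qquad \mathbb H=\{z:z_1\ge m+L\}.$$
Let $\partial Q$ be the inner vertex boundary of $Q$, which is connected. Consider three events.

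1. All edges with both ends in $\partial Q$ are open, and at least $\theta|Q|/2$ vertices are joined to $\partial Q$ within $Q$.
2. The edges $\{w_{j-1},w_j\}$, $1\le j\le L$, are open, and every other edge leaving $W$ is closed.
3. The vertex $w_L$ is joined to infinity within $\mathbb H$, and so are at least $ct^{d/2}$ vertices of $\mathbb H\cap B(0,\sqrt t/2)$.

These events depend on disjoint sets of edges. To estimate them, recall that a $[0,1]$-valued variable with mean at least $a$ is at least $a/2$ with probability at least $a/2$. This and the FKG inequality give the first event probability at least $e^{-Cm^{d-1}}$. The same argument and (P5) give the third event probability at least $c$. The second has probability at least $e^{-Cm^{d-1}}$, since $p<1$. So all three occur with probability at least $e^{-Cm^{d-1}}$.

Suppose they do, and let $A=W\cap\mathcal C$. Let $f$ equal $1$ on $Q\cap\mathcal C$, equal $1-j/L$ at $w_j$ for $1\le j<L$, and vanish elsewhere. Then $\mathcal E(f)=1/L$ and $\langle f,f\rangle\ge cm^d$. So the principal Dirichlet eigenvalue of $A$ satisfies
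$$\lambda\le Cm^{-(2d-1)}.$$
Let $x\in A$ maximize the positive principal eigenfunction. Then $P^x(\tau_A>u)\ge e^{-\lambda u}$ for all $u\ge0$.

For (8.1), take $m=\lceil(Kt/\log t)^{1/(2d-1)}\rceil$. By Cauchy–Schwarz,
$$q_t(x,x)\ge\frac{P^x(Y_{t/2}\in A)^2}{\mu(A)}\ge cm^{-d}e^{-\lambda t}\ge c\,t^{-d/(2d-1)-C/K}$$
for large $t$. Since $d/2-d/(2d-1)\ge1/3$, this exceeds $t^{-d/2+1/4}$ if $K$ is a large constant.

For (8.2), take $m=\lceil(Kt)^{1/(2d-1)}\rceil$. Then $P^x(Y_t\notin A)\le\lambda t\le C/K$. So one of the $ct^{d/2}$ vertices $y$ in the third event has $q_t(x,y)\le CK^{-1}t^{-d/2}$. This is at most $\eta t^{-d/2}$ for large $K$, and $|x-y|<\sqrt t$.

In both cases $x$ lies in the deterministic set $W$. By translation invariance, the corresponding event at the origin has probability at least $|W|^{-1}e^{-Cm^{d-1}}$. ∎

## 9. Proofs of the main results

**Proof of Theorems 1 and 2.** We first bound the tails from below. For large $t$, the event in (8.1) violates both (UB) and (LL). The event in (8.2), with $\eta<\Lambda^{-1}e^{-\Lambda}$, violates (LB). Applying Proposition 8.1 at time $2t$ gives the required lower bounds on all the tails.

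For the upper bounds, first fix a large time $t$ and take $x=0$.

* By Proposition 4.1 and (3.4), (UB) with $\Lambda=\Lambda_1$ fails with probability at most $e^{-c(t/\log t)^\gamma}$.
* By Proposition 7.1, (LB) with a suitable constant fails with probability at most $e^{-ct^\gamma}$, even on the range $|y|\le2t$.
* (LL) with accuracy $\varepsilon/2$ fails with probability at most $e^{-c(t/\log t)^\gamma}$. Indeed, on the event of Proposition 4.1, (UB) and (H1) show that $q_t(0,y)\le\frac\varepsilon2t^{-d/2}$ for $|y|\ge K\sqrt t$, if $K=K(\varepsilon)$ is large. The same bound holds for $\bar q_t(y)$. For $|y|<K\sqrt t$, use Proposition 6.1(b).

Apply these estimates at the times $t_j=\sqrt j$, $j\in\mathbb N$. We have $q_{u+v}\ge e^{-v}q_u$ and $t_{j+1}-t_j\to0$. So, uniformly for $u\in[t_j,t_{j+1}]$,
$$(1-o(1))\,q_{t_j}\le q_u\le(1+o(1))\,q_{t_{j+1}}.$$
The estimates at $t_j$ and $t_{j+1}$ therefore imply (UB), (LB) and (LL) throughout $[t_j,t_{j+1}]$, with a larger constant $\Lambda_0$ and with accuracy $\varepsilon$. Summing the failure probabilities over $t_j\ge t-1$ gives
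$$\mathbb P(S_0^+>t)+\mathbb P(N_0>t)\le e^{-c(t/\log t)^\gamma},\qquad\mathbb P(S_0^->t)\le e^{-ct^\gamma}.$$
Increasing $\Lambda$ only weakens (UB) and (LB), so these bounds hold for all $\Lambda\ge\Lambda_0$. The statement for $S_0=S_0^+\vee S_0^-$ follows. ∎

**Proof of Corollary 3.** The upper bounds follow from Theorems 1 and 2, a union bound and the Borel–Cantelli lemma.

For the lower bounds, take $t=a(\log n)^{1/\gamma}\log\log n$ in (8.1), and $t=a(\log n)^{1/\gamma}$ in (8.2) with $\eta=\frac12\Lambda^{-1}e^{-\Lambda}$. If $a>0$ is small, both probabilities are at least $n^{-1/2}$ for large $n$.

We now make the two events local. Replace $\mathcal C$ by $\mathcal K_{t^2}$, replace $q_t$ by $q_t^{B(0,t^2)}$, and halve the threshold in (8.1). Killing changes the kernel by at most $e^{-t}$, so the new events contain the old ones. They depend only on edges in $B(0,3t^2)$.

For each event, $B(0,n)$ contains the centres of at least $n$ independent translates. The probability that none of them occurs is at most $e^{-\sqrt n}$. By (P1), $\mathcal K_{t^2}$ and $\mathcal C$ agree in $B(0,2n)$ outside an event of probability $Cn^de^{-ct^2}$. Both bounds are summable in $n$.

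So almost surely, for all large $n$, some $x\in\mathcal C\cap B(0,n)$ violates (UB) and (LL) at the first choice of $t$, and some such $x$ violates (LB) at the second. ∎
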